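# Sharp Quantum-Thermodynamic Uncertainty Relations for Energy Flows

Claude

*Autonomous unpublished manuscript*

## Abstract

The fluctuations of a thermodynamic current are limited both by operator incompatibility and by irreversibility. Sathe, García-Pintos and Caravelli quantified the first limit by applying the Robertson-Schrödinger relation to power and heat flow operators, and left open how it connects to the second. We prove one inequality that contains both limits. For time-reversal-invariant Hamiltonians and thermal initial states, it multiplies their bound by a factor larger than one and adds a positive term whenever heat flows. Both corrections are set by an entropy production. The inequality is optimal in terms of the quantities it contains, and a two-spin model and a qubit battery attain it. The same method strengthens the matrix thermodynamic uncertainty relation for non-commuting observables and the short-time thermodynamic uncertainty relation for Lindblad dynamics, in each case by a factor that can be arbitrarily large.

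## 1 Introduction

Small quantum machines exchange energy through currents whose fluctuations can be as large as their means. Two kinds of inequality constrain these fluctuations. Thermodynamic uncertainty relations (TURs) state that a precise current requires entropy production [1, 2]. The Robertson-Schrödinger relation [3] states that incompatible observables cannot both be sharp.

Sathe, García-Pintos and Caravelli [4] brought the second kind into thermodynamics. They represented power and heat flow by Hermitian operators $\mathring W$ and $\mathring Q$, and obtained the quantum uncertainty relation (QUR)

$$
\sigma_{\mathring W}^2\sigma_{\mathring Q}^2\ge \tfrac14|\langle[\mathring W,\mathring Q]\rangle|^2+\mathrm{cov}(\mathring W,\mathring Q)^2 ,
$$

with analogues for the internal energy and for quantum batteries. Mohan et al. [5] later gave a finite-time version for batteries. None of these bounds involves dissipation, and Ref. [4] singles out the connection to TURs as its main open direction.

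We establish that connection. Our main result is

$$
\sigma_{\mathring W}^2\sigma_{\mathring Q}^2\ge \coth^2\!\xi\,\Big[\tfrac14|\langle[\mathring W,\mathring Q]\rangle|^2+\mathrm{cov}(\mathring W,\mathring Q)^2\Big]+\frac{\sigma_{\mathring W}^2\langle\mathring Q\rangle^2}{\sinh^2\xi},
\qquad
\xi\coth\xi=\frac{\Sigma\,\langle\mathring Q^2\rangle}{2\langle\mathring Q\rangle^2}.
\tag{1}
$$

Here $\Sigma$ is the entropy produced when the protocol is run up to the time of observation and then retraced. The QUR above is the limit $\Sigma\to\infty$ of Eq. (1). Deleting the square bracket gives the tight TUR of Ref. [2].

Three lines of earlier work are close to ours.

- Salazar's matrix TUR [6] covers non-commuting observables, but uses only their symmetrized covariances. We strengthen it by including their commutators.
- Yoshimura and coworkers [7, 8] proved a short-time TUR for Lindblad dynamics, which we strengthen in the same way. An excess over the classical TUR due to non-commutativity has also been reported in linear response [9]. Other links between the two kinds of relation appear in Refs. [10].
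- Hayashi [11] and Kimura and coworkers [12, 13] refined the Robertson-Schrödinger relation for mixed states, using the density matrix or its eigenvalues. Equation (1) needs only first and second moments and mean energy changes. We give a battery for which it becomes exact while the refinements of Refs. [11, 12] recover a vanishing fraction of the missing term.

Our tools are known. They are the integral and variational representations of the relative entropy [14], which also underlie Ref. [6], and the expression of entropy production as a relative entropy between forward and backward states [15]. The function $\xi\coth\xi$ is familiar from equilibrium correlation inequalities [16]. To our knowledge, the resulting nonequilibrium bounds and their optimality are new.

Section 2 fixes the setting, and Sec. 3 gives a moment bound on the relative entropy. We apply it to energy flows in Sec. 4 and to batteries in Sec. 5, and conclude in Sec. 6. The appendices contain the remaining proofs.

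## 2 Preliminary Discussion

### 2.1 Notation and Setup

A system and its environment evolve under $H_{\rm tot}(t)=H_S(t)+H_E+V_{SE}$. Their joint state is $\rho(t)$, and $\langle X\rangle=\mathrm{Tr}(\rho X)$. The internal energy, power and heat flow operators of Ref. [4] are

$$
U=H_S,\qquad \mathring W=\dot H_S,\qquad \mathring Q=-\tfrac i\hbar[H_S,V_{SE}].
\tag{2}
$$

Weak coupling is needed to interpret $\mathring Q$ as a heat flow, but our Hamiltonian inequalities hold at any coupling. We set $k_B=1$ and write $D(\rho\|\tau)=\mathrm{Tr}\,\rho(\ln\rho-\ln\tau)$. Hilbert spaces are finite-dimensional, except in Sec. 4.5.2.

We will often use the function

$$
\Lambda(r)=\frac{\operatorname{artanh}r}{r}=\int_0^1\frac{du}{1-u^2r^2}.
\tag{3}
$$

It increases strictly from $\Lambda(0)=1$ to $\Lambda(1)=\infty$, and $\Lambda(\tanh\xi)=\xi\coth\xi$.

### 2.2 The Robertson-Schrödinger uncertainty relation

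For Hermitian $X_1,\dots,X_m$, define the complex covariance matrix

$$
\Gamma_{ab}=\langle X_aX_b\rangle-\langle X_a\rangle\langle X_b\rangle=\mathrm{cov}(X_a,X_b)+\tfrac12\langle[X_a,X_b]\rangle .
\tag{4}
$$

This matrix is positive semidefinite. For two observables, $\det\Gamma\ge0$ is the Robertson-Schrödinger relation

$$
\sigma_A^2\sigma_B^2\ge\mathcal R_{AB},\qquad
\mathcal R_{AB}:=|\Gamma_{AB}|^2=\tfrac14|\langle[A,B]\rangle|^2+\mathrm{cov}(A,B)^2 .
\tag{5}
$$

### 2.3 Time reversal and entropy production

Let $\Theta$ be the antiunitary time-reversal operator. An operator is *even* or *odd* if $\Theta X\Theta^{-1}=X$ or $-X$, respectively. Whenever $\Sigma$ appears below, we assume that $\rho(0)$ and each term of the Hamiltonian are even. Then $U$ and $\mathring W$ are even, while $\mathring Q$ is odd because of the factor $i$ in Eq. (2).

Fix the time $t$ at which the flows are observed. Continue the protocol to time $2t$ by retracing it, so that $H_S(t+s)=H_S(t-s)$. For a product of Gibbs states $\rho(0)\propto e^{-\beta_SH_S(0)}\otimes e^{-\beta_EH_E}$, the entropy production of this cycle is

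$$
\Sigma:=D\big(\rho(2t)\|\rho(0)\big)=\beta_S\,\Delta E_S+\beta_E\,\Delta E_E ,
\tag{6}
$$

where $\Delta E_{S}$ and $\Delta E_E$ are the mean energy changes over $[0,2t]$. This is the entropy production of the exchange fluctuation theorem [17] and of the TUR in Ref. [2]. It is finite at nonzero temperatures. For other even initial states, the first equality defines $\Sigma$.

If the Hamiltonian is static, or the drive is already symmetric about $t$, the cycle is the actual process. In all cases,

$$
\Sigma=D\big(\rho(t)\,\|\,\Theta\rho(t)\Theta^{-1}\big).
\tag{7}
$$

This is a case of the identity of Ref. [15], and Appendix B contains a short proof.

## 3 A Moment Bound on the Relative Entropy

Let $\rho$ and $\tau$ be any two states, with complex covariance matrices $\Gamma$ and $\Gamma^\tau$ for the observables $X_a$. Put $\delta_a=\mathrm{Tr}[(\rho-\tau)X_a]$ and

$$
\Gamma_\lambda=(1-\lambda)\,\Gamma+\lambda\,(\Gamma^\tau)^{T},\qquad s_\lambda=\delta^T\Gamma_\lambda^{-1}\delta .
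\tag{8}
$$

If $\Gamma_\lambda$ is singular, replace it by $\Gamma_\lambda+\epsilon\mathbb 1$ and let $\epsilon\downarrow0$. We prove in Appendix A that

$$
D(\rho\|\tau)\ge\int_0^1\frac{\lambda\,s_\lambda}{1+\lambda(1-\lambda)s_\lambda}\,d\lambda .
\tag{9}
$$

The bound of Ref. [6] is Eq. (9) with $\Gamma_\lambda$ replaced by its real part. Now $s_\lambda$ is the supremum of $|z^T\delta|^2/z^\dagger\Gamma_\lambda z$ over complex vectors $z$, and that replacement restricts $z$ to be real. The integrand increases with $s_\lambda$, so Eq. (9) is never weaker. For two observables,

$$
s_\lambda=\frac{\delta^T(\mathrm{Re}\,\Gamma_\lambda)^{-1}\delta}{1-r_\lambda^2},\qquad
r_\lambda^2=\frac{(\mathrm{Im}\,\Gamma_{\lambda,12})^2}{\det\mathrm{Re}\,\Gamma_\lambda}.
\tag{10}
$$

The transpose in Eq. (8) combines well with time reversal. Let $\tau=\Theta\rho\Theta^{-1}$ and let $X_a$ have parity $\varepsilon_a=\pm1$. Antiunitarity gives $\mathrm{Tr}(\tau Y)=\langle\Theta^{-1}Y^\dagger\Theta\rangle$. Hence $\mathrm{Tr}(\tau X_a)=\varepsilon_a\langle X_a\rangle$ and $\mathrm{Tr}(\tau X_aX_b)=\varepsilon_a\varepsilon_b\langle X_bX_a\rangle$, so that

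$$
\delta_a=(1-\varepsilon_a)\langle X_a\rangle,\qquad (\Gamma^\tau)^T_{ab}=\varepsilon_a\varepsilon_b\,\Gamma_{ab}.
\tag{11}
$$

The right side of Eq. (9) then involves only moments of the actual state.

## 4 Quantum-Thermodynamic Uncertainty Relations for Energy Flows

### 4.1 Instantaneous flows

Let $A$ be even and $B$ odd, with nonzero variances and $J:=\langle B\rangle\ne0$. The main cases are $(A,B)=(\mathring W,\mathring Q)$ and $(U,\mathring Q)$. Define two dimensionless numbers $\mu,R>0$ by

$$
\mu^2=\frac{J^2}{\langle B^2\rangle},\qquad R^2=\mu^2+\frac{\mathcal R_{AB}}{\sigma_A^2\langle B^2\rangle}.
\tag{12}
$$

The Robertson-Schrödinger relation (5) is exactly the statement $R\le1$. We show that

$$
\boxed{\;\Sigma\ge2\mu^2\,\frac{\operatorname{artanh}R}{R}\;}
\tag{13}
$$

To prove this, set $u=1-2\lambda$. By Eq. (11),

$$
\delta=\begin{pmatrix}0\\2J\end{pmatrix},\qquad
\Gamma_\lambda=\begin{pmatrix}\sigma_A^2&u\,\Gamma_{AB}\\u\,\Gamma_{AB}^*&\sigma_B^2\end{pmatrix},\qquad
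s_\lambda=\frac{4J^2}{\sigma_B^2-u^2\mathcal R_{AB}/\sigma_A^2}.
$$

Since $\lambda(1-\lambda)=(1-u^2)/4$,

$$
\frac{s_\lambda}{1+\lambda(1-\lambda)s_\lambda}
=\frac{4J^2}{\sigma_B^2+J^2-u^2\,(J^2+\mathcal R_{AB}/\sigma_A^2)}
=\frac{4\mu^2}{1-u^2R^2}.
$$

For any nonnegative function $h$, the symmetry $\lambda\leftrightarrow1-\lambda$ gives

$$
\int_0^1\lambda\,h(u^2)\,d\lambda=\tfrac12\int_0^1h(u^2)\,du .
\tag{14}
$$

Equations (7), (9), (14) and (3) now yield Eq. (13). ∎

To turn this into a bound on variances, let $\xi>0$ solve $\xi\coth\xi=\Sigma/2\mu^2$. The solution exists and is unique, because Eq. (13) makes the right side larger than one. Since $\Lambda$ is increasing, Eq. (13) is equivalent to $R\le\tanh\xi$, that is,

$$
J^2+\mathcal R_{AB}/\sigma_A^2\le(\sigma_B^2+J^2)\tanh^2\xi .
$$

Rearranging gives

$$
\boxed{\;\sigma_A^2\sigma_B^2\ge\coth^2\!\xi\;\mathcal R_{AB}+\frac{\sigma_A^2\langle B\rangle^2}{\sinh^2\xi}\;}
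\tag{15}
$$

For power and heat flow, this is Eq. (1). The right side decreases with $\xi$, so any upper bound on $\Sigma$ may be used in its place.

Equation (15) is strictly stronger than the QUR (5) for every finite $\Sigma$. It remains positive when the commutator and the covariance both vanish.

It also strengthens the TUR. Using only $R\ge\mu$ in Eq. (13) gives $\Sigma\ge2\mu\operatorname{artanh}\mu$, or equivalently

$$
\frac{\sigma_B^2}{\langle B\rangle^2}\ge\varphi(\Sigma):=\frac1{\sinh^2y},\qquad y\tanh y=\frac\Sigma2 .
\tag{16}
$$

This is the bound of Ref. [2]. Any even observable with $\mathcal R_{AB}>0$ raises the required entropy production by the factor $\Lambda(R)/\Lambda(\mu)$. The factor diverges as the pair approaches saturation of Eq. (5) at fixed $\mu$.

### 4.2 Time-integrated flows

Let $W$ and $Q$ be the integrals of $\mathring W$ and $\mathring Q$ over the cycle $[0,2t]$ in the Heisenberg picture. Their means are the average work and heat. Their second moments are integrated current correlations, as in Ref. [18], and need not agree with two-point measurement statistics.

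When referred to the midpoint $t$, both operators are odd (Appendix B). For any family of odd observables with mean vector $J$, Eq. (11) gives $\Gamma_\lambda=\Gamma$ and $\delta=2J$. Write $J^T\Gamma^{-1}J=\sinh^2w$. Equations (9) and (14) give

$$
\Sigma\ge\int_0^1\frac{2\sinh^2w\;du}{1+(1-u^2)\sinh^2w}=2w\tanh w .
$$

Thus $J^T\Gamma^{-1}J\le1/\varphi(\Sigma)$. By the Cauchy-Schwarz inequality,

$$
\Gamma-\varphi(\Sigma)\,JJ^T\succeq0 .
\tag{17}
$$

The real part of Eq. (17) has the form of the matrix TUR of Ref. [2]. The full statement says that the covariance left after subtracting the TUR term must still obey the uncertainty principle. Taking the determinant for the pair $(W,Q)$ gives

$$
\sigma_W^2\sigma_Q^2\ge\mathcal R_{WQ}+\varphi(\Sigma)\,\mathrm{Var}\big(\langle Q\rangle W-\langle W\rangle Q\big).
\tag{18}
$$

### 4.3 Flows without time-reversal symmetry

Equation (9) also gives a bound that needs neither time-reversal symmetry nor a retraced protocol. Let $\rho(0)=\rho_S(0)\otimes\pi_E$, with $\pi_E$ thermal, and adopt the usual convention $\mathrm{Tr}_E(V_{SE}\pi_E)=0$. The entropy produced up to time $t$ is $\Sigma_t=D(\rho(t)\|\tau)$ with $\tau=\rho_S(t)\otimes\pi_E$ [19].

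Let $A$ be $\mathring W$ or $U$. It acts only on the system, so it has the same mean and variance in $\rho$ and in $\tau$. Moreover, $\mathrm{Tr}(\tau\mathring Q)=\mathrm{Tr}(\tau A\mathring Q)=0$. With $J=\langle\mathring Q\rangle$ and $v=\mathrm{Tr}(\tau\mathring Q^2)$, Eq. (9) becomes

$$
\Sigma_t\ge\int_0^1\frac{\lambda J^2\,d\lambda}{(1-\lambda)\sigma_{\mathring Q}^2+\lambda v+\lambda(1-\lambda)J^2-(1-\lambda)^2\,\mathcal R_{A\mathring Q}/\sigma_A^2}.
\tag{19}
$$

The right side increases with $\mathcal R_{A\mathring Q}$. When Eq. (5) is saturated, it equals $\mu^2\ln(1+\langle\mathring Q^2\rangle/v)$. Equation (19) therefore strictly improves the QUR whenever $\Sigma_t$ lies below this value.

### 4.4 Flows from Lindblad master equations

Now let $\rho$ be a full-rank state of the system alone, evolving with the dissipator

$$
\mathcal D[\rho]=\sum_k\Big(L_k\rho L_k^\dagger-\tfrac12\{L_k^\dagger L_k,\rho\}\Big).
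$$

The Hamiltonian and the jump operators may depend on time. We assume local detailed balance: each jump $k$ has a partner $\bar k$ with $L_{\bar k}=e^{-\theta_k/2}L_k^\dagger$ and $\theta_{\bar k}=-\theta_k$. Here $\theta_k$ is the entropy that the jump delivers to the environment. The entropy production rate is $\dot\Sigma=\dot S+\sum_k\theta_k\langle L_k^\dagger L_k\rangle$, where $S$ is the von Neumann entropy.

For Hermitian $X_a$, define the dissipative currents and the noise matrix

$$
j_a=\langle\mathcal D^*[X_a]\rangle,\qquad N_{ab}=\sum_k\big\langle[X_a,L_k]^\dagger[X_b,L_k]\big\rangle ,
\tag{20}
$$

where $\mathcal D^*$ is the adjoint of $\mathcal D$. For $X_a=H_S$, the operator $\mathcal D^*[H_S]$ is the Lindblad heat flow operator of Ref. [4]. The matrix $N=N_R+iN_I$ is the complex covariance per unit time of the Langevin noises acting on the $X_a$ [20]. Its imaginary part measures their commutators.

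Assume $N_R$ is invertible and put $M=iN_R^{-1/2}N_IN_R^{-1/2}$. Appendix C shows that $M$ is Hermitian with $\|M\|\le1$, and that

$$
\dot\Sigma\ge2\,j^TN_R^{-1/2}\,\Lambda(|M|)\,N_R^{-1/2}j .
\tag{21}
$$

For two observables $A$ and $B$, the matrix $|M|$ is a multiple of the identity, and

$$
\boxed{\;\dot\Sigma\ge2\,j^TN_R^{-1}j\;\frac{\operatorname{artanh}r}{r},\qquad r=\frac{|\mathrm{Im}\,N_{AB}|}{\sqrt{\det N_R}}\;}
\tag{22}
$$

The TUR of Refs. [7, 8] reads $\dot\Sigma\ge2j_X^2/N_{XX}$. Optimized over real combinations $X$ of $A$ and $B$, it gives $\dot\Sigma\ge2j^TN_R^{-1}j$. Equation (22) improves this by the factor $\Lambda(r)$.

For $j\neq0$, solving Eq. (22) for $r$ gives

$$
N_{AA}N_{BB}\ge(\mathrm{Re}\,N_{AB})^2+\coth^2\!\xi\;(\mathrm{Im}\,N_{AB})^2,\qquad
\xi\coth\xi=\frac{\dot\Sigma}{2j^TN_R^{-1}j}.
\tag{23}
$$

This is a Robertson-Schrödinger relation for the noises with an enlarged commutator term. The enlargement depends on a ratio of extensive quantities, so it survives in large systems.

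### 4.5 Examples

#### 4.5.1 Two interacting spins

We take the two-spin model of Ref. [4], but with the environment field along $z$:

$$
H_S=f(t)\,\sigma^x\otimes\mathbb 1,\qquad V_{SE}=g\,\sigma^z\otimes\sigma^z,\qquad H_E=\mathbb 1\otimes\sigma^z .
$$

Here $\Theta$ is complex conjugation. The operators $U$ and $\mathring W$ are multiples of $A=\sigma^x\otimes\mathbb 1$, and $\mathring Q$ is a multiple of $B=\sigma^y\otimes\sigma^z$. Nonzero prefactors do not affect $\mu$ or $R$.

Start from a product of Gibbs states with $f(0)>0$. The environment spin $\varsigma=\pm1$ is conserved. Conditioned on it, the system has Bloch vector $(b_x,\varsigma b_y,\varsigma b_z)$, of constant length $b=\tanh(\beta_Sf(0))$.

A qubit state with Bloch vector $\vec b$ has logarithm $c(b)\mathbb 1+\Lambda(b)\,\vec b\cdot\vec\sigma$, with a scalar $c(b)$. Time reversal flips $b_y$. Equation (7) therefore gives

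$$
\Sigma=2b_y^2\,\Lambda(b).
\tag{24}
$$

Also $\langle A\rangle=b_x$, $\langle B\rangle=b_y$ and $\Gamma_{AB}=ib_z-b_xb_y$. Hence

$$
\mu^2=b_y^2,\qquad R^2=\frac{b_y^2+b_z^2}{1-b_x^2}.
\tag{25}
$$

Whenever $b_x=0$ we have $R=b$, and **Eqs. (13) and (15) hold with equality**, for any drive $f(t)$.

For constant $f$, the Bloch vector precesses at frequency $\nu=2\sqrt{f^2+g^2}/\hbar$, with

$$
b_x(t)=-b\,\frac{f^2+g^2\cos\nu t}{f^2+g^2}.
$$

If $g>f$, this function has a simple zero. There, conservation of $fb_x+gb_z$ gives $b_z=-bf/g$, so that $\mu^2=b^2(1-f^2/g^2)$. Varying the temperature and $g/f$ produces every pair $0<\mu<R<1$.

The right side of Eq. (13) is thus the exact minimum of $\Sigma$ at given $\mu$ and $R$. No stronger general inequality exists among $\sigma_A$, $\sigma_B$, $\langle B\rangle$, $\mathcal R_{AB}$ and $\Sigma$.

The constant drive proves this for the pair $(U,\mathring Q)$. Adding a slow ramp to $f$ makes $\mathring W$ nonzero and only shifts the simple zero. The pair $(\mathring W,\mathring Q)$ therefore attains equality on a dense set of values $(\mu,R)$.

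The covariance vanishes at these instants. The bound of Ref. [6], applied to the same two states and observables, then gives only $2\mu^2\Lambda(\mu)$. Ours is larger by the factor $\Lambda(b)/\Lambda(\mu)$, which diverges as $b\to1$ at fixed $\mu$.

#### 4.5.2 A damped oscillator

Let $L_1=\sqrt{\gamma(\bar n+1)}\,a$ and $L_2=\sqrt{\gamma\bar n}\,a^\dagger$, with $\bar n=(e^\theta-1)^{-1}$ and $\theta=\theta_1=\beta\hbar\omega$. Take the quadratures $x=(a+a^\dagger)/\sqrt2$ and $p=(a-a^\dagger)/(i\sqrt2)$. Let $\rho$ be the thermal state displaced by $\alpha=(x_0+ip_0)/\sqrt2$. Equation (20) gives

$$
j=-\frac\gamma2\begin{pmatrix}x_0\\p_0\end{pmatrix},\qquad
N=\frac\gamma2\begin{pmatrix}\coth\frac\theta2&i\\-i&\coth\frac\theta2\end{pmatrix},\qquad r=\tanh\frac\theta2 .
$$

The state remains a displaced thermal state, so $\dot S=0$ and $\dot\Sigma=\gamma\theta|\alpha|^2$. On the other side of Eq. (22),

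$$
2j^TN_R^{-1}j=2\gamma|\alpha|^2\tanh\frac\theta2,\qquad \Lambda(r)=\frac\theta2\coth\frac\theta2 .
$$

Their product is $\gamma\theta|\alpha|^2$, so **Eq. (22) is an equality at every temperature and displacement**. The bound of Refs. [7, 8] for the quadratures falls short by the factor $\frac\theta2\coth\frac\theta2$, which diverges at low temperature.

This example also proves optimality. Take any $j$ and any $2\times2$ noise matrix with $0<r<1$. Choose $\gamma=1$, $\theta=2\operatorname{artanh}r$, and the observables $\sqrt{2r}\,N_R^{1/2}(x,\pm p)^T$, with the sign of $\mathrm{Im}\,N_{AB}$. They have the prescribed noise matrix, and a suitable displacement gives the prescribed $j$. Equation (22) is invariant under invertible real linear changes of the observables, so equality still holds.

## 5 Quantum Batteries: Energy-Power Uncertainty Relations

### 5.1 Closed and open quantum batteries

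A battery has $H_S=H_0+V_S(t)$, where $V_S$ is the charging potential. Its energy and power operators are [4]

$$
E_B=H_0,\qquad P_B=-\tfrac i\hbar[H_0,V_S+V_{SE}],
$$

with $V_{SE}=0$ if the battery is closed. Under the assumptions of Sec. 2.3, $E_B$ is even and $P_B$ is odd. Equation (15) gives

$$
\sigma_{E_B}^2\sigma_{P_B}^2\ge\coth^2\!\xi\;\mathcal R_{E_BP_B}+\frac{\sigma_{E_B}^2\langle P_B\rangle^2}{\sinh^2\xi},\qquad
\xi\coth\xi=\frac{\Sigma\,\langle P_B^2\rangle}{2\langle P_B\rangle^2}.
\tag{26}
$$

For finite $\Sigma$, this strictly improves the energy-power relation of Ref. [4] whenever the battery is charging or discharging. If a closed battery starts in the Gibbs state of $H_0$, then $\Sigma$ is $\beta$ times the energy gained by time $2t$.

For a Lindblad battery, Eqs. (22) and (23) apply with $A=H_S$ and $B=H_0$. The two currents are then the heat flow and the dissipative part of the battery power.

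The finite-time relation of Ref. [5] improves as well. It is Eq. (5) for the Heisenberg-picture differences $\mathcal W=H_0(T)-H_0(0)$ and $\mathcal P=P_B(T)-P_B(0)$ of a closed battery. For a constant even charging potential, $\mathcal W$ is odd and $\mathcal P$ is even about $t=T/2$ (Appendix B). A thermal initial state gives $\Sigma=\beta\langle\mathcal W\rangle$, and so

$$
\sigma_{\mathcal P}^2\sigma_{\mathcal W}^2\ge\coth^2\!\xi\;\mathcal R_{\mathcal P\mathcal W}+\frac{\sigma_{\mathcal P}^2\langle\mathcal W\rangle^2}{\sinh^2\xi},\qquad
\xi\coth\xi=\frac{\beta\langle\mathcal W^2\rangle}{2\langle\mathcal W\rangle}.
\tag{27}
$$

The only input beyond those of Ref. [5] is the initial temperature.

### 5.2 Examples

#### 5.2.1 A single qubit

Let $H_0=\hbar\omega\sigma^z/2$ and $V_S=\hbar\Omega\sigma^x/2$ with $\Omega>\omega$, so that $P_B=\hbar\omega\Omega\sigma^y/2$. Start from the Gibbs state, which has $b=\tanh(\beta\hbar\omega/2)$. The calculation of Sec. 4.5.1 applies with $x$ and $z$ exchanged. At half charge,

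$$
b_z=0,\qquad b_x=-b\,\omega/\Omega,\qquad b_y^2=b^2(1-\omega^2/\Omega^2),\qquad \xi=\beta\hbar\omega/2 .
\tag{28}
$$

After the prefactors of $E_B$ and $P_B$ are removed, the variance product is $1-b_y^2$. The bound of Ref. [4] is $b_x^2$, which vanishes at high temperature or strong driving. Equation (26) gives

$$
\frac{b_x^2}{b^2}+\frac{b_y^2(1-b^2)}{b^2}=1-b_y^2 ,
$$

which is the exact value.

#### 5.2.2 Many cells

Take $n$ independent copies of this qubit at the same instant, with $A=\sum_l\sigma_l^z$ and $B=\sum_l\sigma_l^y$. Then

$$
\sigma_A^2\sigma_B^2=n^2(1-b_y^2),\qquad \mathcal R_{AB}=n^2b_x^2,\qquad \xi\coth\xi=\Lambda(b)\,[1+(n-1)b_y^2].
$$

The Robertson-Schrödinger bound misses an amount $n^2(1-b^2)$. Fix $n$ and let $\Omega\downarrow\omega$, so that $b_y\to0$ and $b_x^2\to b^2$. Then $\tanh\xi\to b$, and Eq. (26) recovers all of the missing amount.

Hayashi's relation [11] replaces the commutator term by $\frac14\|\sqrt\rho\,[A,B]\sqrt\rho\|_1^2$. By Hölder's inequality, this is at most

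$$
\tfrac14\langle|[A,B]|^2\rangle=n^2b_x^2+n(1-b_x^2).
$$

In the same limit, it recovers at most a fraction $1/n$ of the missing amount.

The relation of Ref. [12] adds $\frac{p_1p_2}{p_1+p_2}\langle|[A,B]|^2\rangle$, where $p_1\le p_2$ are the two smallest eigenvalues of $\rho$. This is at most $4n^2p_1=4n^2[(1-b)/2]^n$, which is a fraction of at most $2^{2-n}$.

The comparison can go the other way, since both of these relations are exact for every single-qubit state.

## 6 Conclusions

The QUR of Ref. [4] and the tight TUR of Ref. [2] are two weakenings of one inequality, $\Sigma\ge2\mu^2\operatorname{artanh}(R)/R$. It gives the exact minimum entropy production needed to carry a current of given precision at a given distance from the Robertson-Schrödinger limit. It applies to power and heat flow, to internal energy and heat flow, and to battery energy and power. For Lindblad dynamics, the same function gives the optimal two-observable correction to the short-time TUR.

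The results have the following limits. The main inequality assumes time-reversal-invariant Hamiltonians and uses the entropy production of the retraced cycle. Equation (19) removes both restrictions, but improves the QUR only below a threshold. The main inequality adds nothing when the mean current vanishes, and the Lindblad relations concern noise strengths instead of equal-time variances.

Finally, optimality of Eq. (13) refers to the sum $\mathcal R_{AB}$. We have not determined the minimum entropy production when the commutator and the covariance are prescribed separately and are both nonzero.

## Appendix A: Proof of the moment bound

We use the variational method of Refs. [14], written in the eigenbases of the two operators as in Ref. [21].

Let $\rho=\sum_ip_i|e_i\rangle\langle e_i|$ and $\tau=\sum_lq_l|f_l\rangle\langle f_l|$ be positive semidefinite, not necessarily normalized. Write $X_{li}=\langle f_l|X|e_i\rangle$. For an operator $L$ and $0<\lambda<1$, define

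$$
\chi_\lambda(L;\rho,\tau)=\sum_{i,l}|L_{li}|^2\frac{(p_i-q_l)^2}{(1-\lambda)p_i+\lambda q_l},
$$

omitting terms with $p_i=q_l=0$.

Taylor's formula with integral remainder, applied to $w\mapsto w\ln(w/q)-w+q$ about $w=q$, gives

$$
p\ln\frac pq-p+q=\int_0^1\frac{\lambda\,(p-q)^2}{(1-\lambda)p+\lambda q}\,d\lambda .
$$

The identity also holds for $p=0$, and both sides are infinite for $p>q=0$. Therefore

$$
\sum_{i,l}|L_{li}|^2\Big(p_i\ln\frac{p_i}{q_l}-p_i+q_l\Big)=\int_0^1\lambda\,\chi_\lambda(L;\rho,\tau)\,d\lambda .
\tag{A1}
$$

For any operator $X$, not necessarily Hermitian,

$$
\mathrm{Tr}(\rho L^\dagger X)-\mathrm{Tr}(\tau XL^\dagger)=\sum_{i,l}(p_i-q_l)L_{li}^*X_{li},
$$

$$
(1-\lambda)\mathrm{Tr}(\rho X^\dagger X)+\lambda\,\mathrm{Tr}(\tau XX^\dagger)=\sum_{i,l}[(1-\lambda)p_i+\lambda q_l]\,|X_{li}|^2 .
$$

The Cauchy-Schwarz inequality then gives

$$
\big|\mathrm{Tr}(\rho L^\dagger X)-\mathrm{Tr}(\tau XL^\dagger)\big|^2\le\chi_\lambda(L;\rho,\tau)\,\big[(1-\lambda)\mathrm{Tr}(\rho X^\dagger X)+\lambda\,\mathrm{Tr}(\tau XX^\dagger)\big].
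\tag{A2}
$$

Now let $\rho$ and $\tau$ be states and take $L=\mathbb 1$. The left side of Eq. (A1) is $D(\rho\|\tau)$. For $z\in\mathbb C^m$, choose

$$
X=\sum_az_a\big[X_a-(1-\lambda)\mathrm{Tr}(\rho X_a)-\lambda\,\mathrm{Tr}(\tau X_a)\big].
$$

Its mean is $\lambda z^T\delta$ in $\rho$ and $-(1-\lambda)z^T\delta$ in $\tau$. Hence

$$
\mathrm{Tr}(\rho X^\dagger X)=z^\dagger\Gamma z+\lambda^2|z^T\delta|^2,\qquad
\mathrm{Tr}(\tau XX^\dagger)=z^\dagger(\Gamma^\tau)^Tz+(1-\lambda)^2|z^T\delta|^2 .
$$

Equation (A2) becomes

$$
|z^T\delta|^2\le\chi_\lambda\,\big[z^\dagger\Gamma_\lambda z+\lambda(1-\lambda)|z^T\delta|^2\big].
$$

This remains true if $\Gamma_\lambda$ is replaced by $\Gamma_\lambda+\epsilon\mathbb 1$, which covers the singular case. The choice $z=\Gamma_\lambda^{-1}\delta$ gives $z^T\delta=z^\dagger\Gamma_\lambda z=s_\lambda$, and so

$$
\chi_\lambda\ge\frac{s_\lambda}{1+\lambda(1-\lambda)s_\lambda}.
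$$

Inserting this in Eq. (A1) proves Eq. (9). ∎

## Appendix B: Time reversal of the retraced protocol

Let $G(s)$ be the propagator from time $t$ to time $t+s$, for $-t\le s\le t$. It solves $i\hbar\,\partial_sG=H_{\rm tot}(t+s)G$ with $G(0)=\mathbb 1$.

The Hamiltonian is even and symmetric about $t$. Hence both $\Theta G(s)\Theta^{-1}$ and $G(-s)$ solve $-i\hbar\,\partial_sY=H_{\rm tot}(t+s)Y$ with $Y(0)=\mathbb 1$. By uniqueness,

$$
\Theta G(s)\Theta^{-1}=G(-s).
\tag{B1}
$$

Apply $\Theta$ to $\rho(0)=G(-t)\rho(t)G(-t)^\dagger$. Since $\rho(0)$ is even,

$$
\rho(0)=G(t)\,\Theta\rho(t)\Theta^{-1}\,G(t)^\dagger .
$$

We also have $\rho(2t)=G(t)\rho(t)G(t)^\dagger$. Unitary invariance of $D$ proves Eq. (7).

Conservation of the von Neumann entropy gives $D(\rho(2t)\|\rho(0))=\mathrm{Tr}[(\rho(0)-\rho(2t))\ln\rho(0)]$. For a product of Gibbs states, this is the second equality in Eq. (6).

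For an observable $O$, define $\tilde O(s)=G(s)^\dagger O(t+s)G(s)$. Moments of these operators in $\rho(t)$ are the Heisenberg-picture moments. If $\Theta O(t+s)\Theta^{-1}=\eta\,O(t-s)$, then Eq. (B1) gives

$$
\Theta\tilde O(s)\Theta^{-1}=\eta\,\tilde O(-s).
$$

We have $\eta=-1$ for $\mathring Q$ and $P_B$, which are odd. We also have $\eta=-1$ for $\mathring W$, because $\dot H_S$ changes sign on the retraced half. For $H_0$, $\eta=1$.

It follows that the integrals of $\mathring W$ and $\mathring Q$ over the cycle are odd. Likewise, $\tilde H_0(t)-\tilde H_0(-t)$ is odd and $\tilde P_B(t)-\tilde P_B(-t)$ is even. ∎

## Appendix C: Proof of the Lindblad bound

In the eigenbasis of $\rho$, the formula $\dot S=-\mathrm{Tr}(\mathcal D[\rho]\ln\rho)$ gives

$$
\dot\Sigma=\sum_{k,i,l}|(L_k)_{li}|^2\,p_i\ln\frac{p_i}{e^{-\theta_k}p_l}.
$$

Local detailed balance implies $\sum_ke^{-\theta_k}L_kL_k^\dagger=\sum_kL_k^\dagger L_k$. Apply Eq. (A1) with $L=L_k$ and $\tau=e^{-\theta_k}\rho$, and sum over $k$. The linear terms cancel, leaving

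$$
\dot\Sigma=\int_0^1\lambda\,\chi_\lambda\,d\lambda,\qquad \chi_\lambda=\sum_k\chi_\lambda(L_k;\rho,e^{-\theta_k}\rho).
\tag{C1}
$$

Let $X=\sum_az_aX_a$ with complex $z_a$. As test operators we use $Y_k=[X,L_k]$, the noncommutative gradients of Refs. [7, 22]. Extending the Cauchy-Schwarz step (A2) to the sum over $k$ gives

$$
\Big|\sum_k\big(\langle L_k^\dagger Y_k\rangle-e^{-\theta_k}\langle Y_kL_k^\dagger\rangle\big)\Big|^2\le\chi_\lambda\sum_k\big[(1-\lambda)\langle Y_k^\dagger Y_k\rangle+\lambda e^{-\theta_k}\langle Y_kY_k^\dagger\rangle\big].
\tag{C2}
$$

Using $e^{-\theta_k/2}L_k=L_{\bar k}^\dagger$ and relabeling $\bar k\to k$, the sum on the left becomes

$$
\sum_k\big\langle L_k^\dagger[X,L_k]+[L_k^\dagger,X]L_k\big\rangle=2\langle\mathcal D^*[X]\rangle=2z^Tj .
$$

On the right, $\sum_k\langle Y_k^\dagger Y_k\rangle=z^\dagger Nz$, which also shows $N\succeq0$. Since $e^{-\theta_k/2}[X_a,L_k]=-[X_a,L_{\bar k}]^\dagger$, we have $\sum_ke^{-\theta_k}\langle Y_kY_k^\dagger\rangle=z^\dagger N^Tz$.

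With $u=1-2\lambda$,

$$
(1-\lambda)N+\lambda N^T=N_R+iuN_I=N_R^{1/2}(\mathbb 1+uM)N_R^{1/2}.
$$

The matrix $N_I$ is real and antisymmetric, so $M$ is Hermitian and antisymmetric. Positivity of $N$ and $N^T$ gives $\|M\|\le1$.

Put $\zeta=N_R^{-1/2}j$, a real vector. For $|u|<1$, optimizing Eq. (C2) over $z$ yields

$$
\chi_\lambda\ge4\,\zeta^T(\mathbb 1+uM)^{-1}\zeta=4\,\zeta^T(\mathbb 1-u^2M^2)^{-1}\zeta .
$$

The last equality holds because $M(\mathbb 1-u^2M^2)^{-1}$ is antisymmetric. Equations (C1), (14) and (3) now give Eq. (21). ∎

The argument also covers the oscillator of Sec. 4.5.2. There the eigenvalues of $\rho$ decay geometrically and all the sums converge absolutely.
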